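\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Product Formulae Associated with Dihedral Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\"osler conjectured that the Bessel function of a finite reflection group has a positive product formula. We prove this for every dihedral group on a range of parameters that does not depend on the order of the group. With two classes of reflections the range is $\kappa_0,\kappa_1\ge\frac12$, $\kappa_0+\kappa_1\ge\frac32$, together with $\kappa_0=\kappa_1=\frac12$. With one class it is $\kappa\ge\frac32$ or $\kappa=1$. The measures are built from a Markov chain of complex structures, whose averages satisfy trigonometric Knizhnik--Zamolodchikov equations.
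\end{abstract}

\section{Introduction}

Identify $\R^2$ with $\mathbb C$, write $z=re^{\ii\theta}$, and fix a positive integer $s$. The reflections $z\mapsto\overline z e^{\ii\pi j/s}$, $0\le j<2s$, generate the dihedral group $I_2(2s)$. Attach a parameter $\kappa_0\ge0$ to those with $j$ even and $\kappa_1\ge0$ to those with $j$ odd. These data determine Dunkl's commuting differential-difference operators \cite{D1} and the weight
\[
h(z)=|\operatorname{Im}z^s|^{2\kappa_0}\,|\operatorname{Re}z^s|^{2\kappa_1}.
\]
If $\kappa_1=0$, the operators involve only the subgroup $I_2(s)$. All dihedral groups are therefore covered by the two cases
\[
\text{(I)}\quad G=I_2(s),\ \kappa_1=0;\qquad\qquad \text{(II)}\quad G=I_2(2s).
\]
Throughout,
\[
\lambda:=\kappa_0+\kappa_1,\qquad \gamma:=s\lambda .
\]

Let $V$ be the intertwining operator and $K(z,w):=V^z e^{\langle z,w\rangle}$ the Dunkl kernel; see \cite{DX} for background. The Bessel function of $G$ is
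\[
K^G(z,w):=\frac1{|G|}\sum_{g\in G}K(gz,w).
\]
Dunkl \cite{D2} computed $V$ on polynomials. Integral formulae were found later by Xu \cite{X} for a class of functions, and by De Bie and Lian \cite{DL} in general. R\"osler proved that $V$ is positive for every finite reflection group \cite{R1}. She conjectured \cite{R2} that there are also probability measures $\nu_{z_1,z_2}$ such that
\begin{equation}\label{PF}
K^G(z_1,w)\,K^G(z_2,w)=\int K^G(z,w)\,d\nu_{z_1,z_2}(z)\qquad\text{for all } w.
\end{equation}
The difficulty is that the translation behind \eqref{PF}, namely
\[
\tau_{z_1}f(z_2)=V^{z_1}V^{z_2}(V^{-1}f)(z_1+z_2),
\]
contains $V^{-1}$ as well as $V$.

Formula \eqref{PF} is classical in rank one and for the parameters of symmetric spaces. R\"osler proved a version in which one factor is radial \cite{R2}. She proved the full formula in type $B$ when one parameter is $\frac12$, $1$ or $2$ and the other is large enough \cite{R3}. Biane, Bougerol and O'Connell \cite{BBO} proved it for all finite Coxeter groups when every parameter equals $1$. For non-crystallographic groups with positive parameters, that is the only case we have found in the literature.

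We prove \eqref{PF} for every $s$ under the following hypothesis:
\begin{equation}\label{H}
\lambda\in\{1\}\cup[\tfrac32,\infty),\qquad\text{and in case (II) also}\quad \kappa_0,\kappa_1\ge\tfrac12 .
\end{equation}
The bounds do not involve $s$. In case (II) they allow all positive integer root multiplicities $2\kappa_0$, $2\kappa_1$. The result falls short of the full conjecture for dihedral groups, since we prove nothing for parameters outside \eqref{H}.

The idea comes from the Hopf maps. The angular parts of the $G$-invariant harmonic polynomials are spherical harmonics in dimension $n=2\lambda+2$. Their radial parts belong to dimension $N=2\gamma+2$, and their degrees are $s$ times as large. The relation $N-2=s(n-2)$ is the one satisfied by a polynomial harmonic morphism $S^{N-1}\to S^{n-1}$ of degree $s$ (see \cite{BW}). Such maps seldom exist. However, the addition of two vectors takes place in a plane, so we only need a substitute for the image of a random great circle. Our substitute is the random curve
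\begin{equation}\label{curve}
v(t)=e^{tJ_s}\cdots e^{tJ_2}e^{tJ_1}v_0\in S^{n-1}.
\end{equation}
Here $J_1,\dots,J_s$ are orthogonal complex structures on $\R^n$, with joint density proportional to
\[
\prod_{j=1}^{s-1}\det(J_j+J_{j+1})^{j/(2s)}.
\]
For $s=1$ this is a great circle. For $s=2$ it is a small circle traversed twice, as it is for a Hopf map. The linearly increasing exponents resemble those in the matrix models of Killip and Nenciu \cite{KN}.

Section 2 characterizes averages over great circles by differential equations. Sections 3 and 4 show that averages over \eqref{curve} satisfy the same equations. Section 5 removes the requirement that the dimensions be integers, and Section 6 proves the product formula.

\section{Averages over great circles}

Put $\xi=\cos s\theta$ and $d_l=l$ in case (I), and put $\xi=\cos^2s\theta$ and $d_l=2l$ in case (II). The pair $(r,\xi)$ determines the $G$-orbit of $z$. Let $\mu$ be the distribution of $\xi$ under the probability measure proportional to $h(e^{\ii\theta})\,d\theta$. Let $p_l$ be the monic orthogonal polynomials of $\mu$; they are Gegenbauer or Jacobi polynomials. The functions $r^{sd_l}p_l(\xi)$ form a basis of the $G$-invariant harmonic polynomials \cite{D1}. Set
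\[
B_L(r):=\sum_{j=0}^\infty\frac{(r/2)^{L+2j}}{j!\,(\gamma+1)_{L+j}} .
\]
The kernel $K$ has an expansion in the components of the Poisson kernel (\cite[Section 2]{D2}, \cite[Section 2.2]{R2}). Averaging it over $G$ gives
\begin{equation}\label{exp}
K^G(z,w)=\sum_{l=0}^\infty B_{sd_l}(|z||w|)\,\frac{p_l(\xi(z))\,p_l(\xi(w))}{\|p_l\|_\mu^2},
\end{equation}
with uniform convergence on compact sets.

We write $t_{ik}=t_i-t_k$ and $\partial_i=\partial/\partial t_i$.

\begin{definition}
Let $\gamma>0$ and $L=(L_1,L_2,L_3)\in\mathbb N_0^3$. Denote by $\mathcal S(\gamma,L)$ the space of real-analytic functions $F(t_1,t_2,t_3)$ on $\R^3$ that depend only on the differences $t_{ik}$ and satisfy
\[
D_{ik}F=D_{jk}F\qquad\text{whenever }\{i,j,k\}=\{1,2,3\},
\]
where
\[
D_{ik}:=\sin^2t_{ik}\,\big(\partial_i^2+2\gamma\cot t_{ik}\,\partial_i+L_i(L_i+2\gamma)\big).
\]
\end{definition}

\begin{proposition}\label{uniq}
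If $F\in\mathcal S(\gamma,L)$ and $F(0)=0$, then $F=0$.
\end{proposition}

\begin{proof}
Suppose $F\neq0$, and let $P$ be the nonzero homogeneous part of lowest degree in its Taylor series at $0$. In the variables $x=t_{13}$, $y=t_{23}$, the equation $D_{13}F=D_{23}F$ gives
\[
(x^2\partial_x^2+2\gamma x\partial_x)P=(y^2\partial_y^2+2\gamma y\partial_y)P .
\]
The numbers $a(a+2\gamma-1)$, $a\in\mathbb N_0$, are distinct, so $P$ is a multiple of $(t_{13}t_{23})^a$ for some $a$. By symmetry it is also a multiple of $(t_{21}t_{31})^a$. Hence $a=0$, which contradicts $F(0)=0$.
\end{proof}

Call $L$ \emph{admissible} if $L_1+L_2+L_3$ is even and the $L_i$ satisfy the triangle inequalities. The integral of a product of three spherical harmonics vanishes unless their degrees are admissible. If the degrees are admissible, the integral is positive for the three zonal harmonics with a common pole, by the linearization formula for Gegenbauer polynomials \cite[Section 6.8]{AAR}.

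Let $\sigma$ be the probability measure on $(-\pi,\pi]$ proportional to $|\sin t|^{2\gamma}dt$. Given $r_1,r_2>0$, define $r_3$ and $t_3$ as functions of $t$ by
\begin{equation}\label{tri}
r_3e^{\ii t_3}=r_1+r_2e^{\ii t}.
\end{equation}

\begin{proposition}\label{bes}
Suppose that $2\gamma\in\mathbb N$, that $L$ is admissible and that $F\in\mathcal S(\gamma,L)$. Then
\[
\int B_{L_3}(r_3)\,F(0,t,t_3)\,d\sigma(t)=F(0)\,B_{L_1}(r_1)\,B_{L_2}(r_2).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{uniq} it is enough to check the formula for one element of $\mathcal S(\gamma,L)$ with $F(0)\ne0$. Let $N=2\gamma+2$. Choose spherical harmonics $Y_i$ of degrees $L_i$ on $S^{N-1}$ with $\int Y_1Y_2Y_3\neq0$. (Integrals over spheres are normalized.) Let $(e,e')$ be a uniformly distributed orthonormal pair in $\R^N$, and put
\[
x(t)=e\cos t+e'\sin t,\qquad F=\E\prod_{i=1}^3Y_i(x(t_i)).
\]
This function depends only on the differences, so to verify $D_{ik}F=D_{jk}F$ we may take $t_k=0$. In polar coordinates about $e$, the eigenvalue equation for $Y_i$ reads
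\[
D_{ik}\,Y_i(x(t_i))=-\Delta_{e'}\,Y_i(x(t_i)),
\]
where $\Delta_{e'}$ is the Laplacian of the unit sphere in $e^\perp$. This operator is symmetric, and $Y_k(e)$ does not depend on $e'$. Thus $F\in\mathcal S(\gamma,L)$.

If $t$ has distribution $\sigma$, then $x_1=x(0)$ and $x_2=x(t)$ are independent and uniform on the sphere. The Funk--Hecke formula gives
\[
\int e^{r\langle x,y\rangle}Y_i(y)\,dy=B_{L_i}(r)Y_i(x),\qquad |x|=1.
\]
Apply it to
\[
\E\int e^{\langle r_1x_1+r_2x_2,\,y\rangle}\,Y_1(x_1)Y_2(x_2)Y_3(y)\,dy .
\]
Since $r_1x_1+r_2x_2=r_3x(t_3)$, integrating first over $y$ gives the left side of the claimed formula. Integrating first over $x_1,x_2$ gives the right side.
\end{proof}

\section{A kernel on complex structures}

In this section and the next, $\lambda$ is a positive integer and $n=2\lambda+2$. Give $\mathfrak{so}(n)$ the inner product $\langle X,Y\rangle=-\frac12\tr XY$. Let $\{X_a\}$ be the orthonormal basis formed by the matrices $E_{ij}-E_{ji}$, $i<j$. For any $n\times n$ matrix $Y$,
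\begin{equation}\label{fierz}
\sum_aX_aYX_a=Y^{\mathsf T}-(\tr Y)I .
\end{equation}
Let $\mathcal J$ be one of the two $SO(n)$-conjugacy classes of matrices $J\in\mathfrak{so}(n)$ with $J^2=-I$, and let $dJ$ be its invariant probability measure. For $X\in\mathfrak{so}(n)$ put $\ell_X(J)=\langle X,J\rangle$, and let $Z_X$ be the vector field
\[
J\mapsto X+JXJ=\tfrac12[[J,X],J].
\]
The second expression shows that $Z_X$ is tangent to $\mathcal J$.

\begin{lemma}\label{parts}
For smooth $\phi$ on $\mathcal J$, we have $\int Z_X\phi\,dJ=2\lambda\int\ell_X\,\phi\,dJ$.
\end{lemma}

\begin{proof}
The divergence of $Z_X$ at $J$ is a linear function of $X$, invariant under the stabilizer $U(n/2)$ of $J$. The only elements of $\mathfrak{so}(n)$ fixed by this group are the multiples of $J$. By equivariance, $\operatorname{div}Z_X=-\beta\ell_X$ for a constant $\beta$, and $\int Z_X\phi=\beta\int\ell_X\phi$.

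Take $X=E_{12}-E_{21}$ and $\phi=\ell_X=J_{12}$. Then $Z_X\phi=1-J_{12}^2$. The vector $Je_2$ is uniform on the unit sphere of $e_2^\perp$, so $\int J_{12}^2\,dJ=1/(n-1)$. Therefore $\beta=n-2$.
\end{proof}

The determinant of a real skew-symmetric matrix is nonnegative. So for $c>0$ we can define a symmetric Markov operator by
\[
A_c\phi(J):=\frac{\int\det(J+J')^{c/2}\,\phi(J')\,dJ'}{\int\det(J+J')^{c/2}\,dJ'} ;
\]
the denominator does not depend on $J$. Up to an antipodal map, $A_c$ is an intertwining operator of Knapp--Stein type \cite{KS}. We prove directly the property that we need.

\begin{proposition}\label{ks}
On smooth functions,
\begin{equation}\label{inter}
(Z_X+c\,\ell_X)\,A_c=A_c\,\big(-Z_X+(2\lambda+c)\,\ell_X\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $S=J+J'$, so that $JS=SJ'$. On the dense set where $S$ is invertible,
\[
JS^{-1}J=JJ'S^{-1}=(JS+I)S^{-1}=J+S^{-1}.
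\]
Differentiating in the variable $J$, we obtain
\[
Z_X\log\det S=\tr\big(S^{-1}(X+JXJ)\big)=2\tr(XS^{-1})-2\ell_X(J).
\]
Hence
\[
(Z_X+c\,\ell_X)(\det S)^{c/2}=c\,\tr(XS^{-1})(\det S)^{c/2}.
\]
The right side is symmetric in $J$ and $J'$, so $Z_X+c\,\ell_X$ has the same effect on the kernel in either variable. For $c>2$ the kernel is $C^1$, and Lemma \ref{parts} gives \eqref{inter}.

For general $c$, note that $A_c\phi(gJg^{-1})$ is the value at $J$ of $A_c$ applied to $\phi(g\,\cdot\,g^{-1})$. It follows that $A_c\phi$ is smooth and that both sides of \eqref{inter} are real-analytic in $c>0$. So the identity holds for all $c>0$.
\end{proof}

\section{Products of rotations}

Let $J_1$ be uniform on $\mathcal J$. For $1\le j<s$, obtain $J_{j+1}$ from $J_j$ by the transition operator $A_{j/s}$. Let $v_0$ be uniform on $S^{n-1}$ and independent of this chain, and define $v(t)$ by \eqref{curve}.

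Fix degrees $m_1,m_2,m_3$. Let $\mathcal H_i$ be the space of spherical harmonics of degree $m_i$ on $S^{n-1}$. Write $X^{(i)}$ for the action of $X\in\mathfrak{so}(n)$ on the $i$-th factor of $\mathcal H=\mathcal H_1\otimes\mathcal H_2\otimes\mathcal H_3$. Then
\[
\sum_aX_a^{(i)}X_a^{(i)}=-q_i,\qquad q_i:=m_i(m_i+2\lambda).
\]
For $i\neq k$ and $J\in\mathcal J$ define
\[
\Omega_{ik}:=\sum_aX_a^{(i)}X_a^{(k)},\qquad \Theta_{ik}:=\tfrac12[J^{(i)},\Omega_{ik}],\qquad\Theta_i:=\sum_{k\ne i}\Theta_{ik}.
\]
Since $\Omega_{ik}$ commutes with $J^{(i)}+J^{(k)}$, we have $\Theta_{ki}=-\Theta_{ik}$.

Let $j$ be the third index. On $SO(n)$-invariant vectors $X^{(i)}+X^{(k)}=-X^{(j)}$. So the symmetric operator $\Omega_{ik}$ acts on them as the scalar $\omega_{ik}=\frac12(q_i+q_k-q_j)$. Assume for now that all $\sin t_{ik}\neq0$, and put
\[
M_i:=\sum_{k\neq i}\cot t_{ik}\,(\Omega_{ik}-\omega_{ik}),\qquad R:=\exp\Big(\sum_{i=1}^3t_iJ^{(i)}\Big).
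\]
Call a smooth map $\psi:\mathcal J\to\mathcal H$ \emph{equivariant} if $\psi(gJg^{-1})=g\psi(J)$ for $g\in SO(n)$. We abbreviate $Z_a=Z_{X_a}$ and $\ell_a=\ell_{X_a}$, so that $J^{(i)}=\sum_a\ell_aX_a^{(i)}$.

\begin{lemma}
The following identities hold, the second for equivariant $\psi$:
\begin{gather}
R\,(M_i-\Theta_i)\,R^{-1}=M_i+\Theta_i,\label{rot}\\
\Theta_i\psi=\sum_aX_a^{(i)}(-Z_a+\lambda\ell_a)\psi,\label{theta}\\
\sum_{a,b}(Z_a\ell_b+\ell_a\ell_b)\,X_b^{(i)}X_a^{(i)}=-q_i.\label{cas}
\end{gather}
\end{lemma}

\begin{proof}
On $\mathfrak{so}(n)$ we have $(\ad J)^3=-4\ad J$. Drop the indices $ik$, and put $\Omega'=-\frac12[J^{(i)},\Theta]$. Then $[J^{(i)},\Omega']=[J^{(i)},\Omega]=2\Theta$. Conjugation by $R$ acts on these operators as $\exp(t\ad J^{(i)})$, where $t=t_{ik}$. Thus
\[
R\Omega R^{-1}=\Omega+(\cos2t-1)\,\Omega'+\sin2t\;\Theta,\qquad R\Theta R^{-1}=\cos2t\;\Theta-\sin2t\;\Omega'.
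\]
It follows that $R(\cot t\;\Omega-\Theta)R^{-1}=\cot t\;\Omega+\Theta$. Summing over $k$ proves \eqref{rot}.

Because $\ad J$ is skew-symmetric,
\[
\Theta_{ik}=-\tfrac12\sum_aX_a^{(i)}[J,X_a]^{(k)} .
\]
Sum the right side over all three values of $k$. For equivariant $\psi$, the vector $\sum_kY^{(k)}\psi(J)$ is the derivative of $\psi$ in the direction $[Y,J]$. So this sum acts on $\psi$ as $-\sum_aX_a^{(i)}Z_a$. The tensor $\sum_aX_a\otimes[J,X_a]$ is antisymmetric, and therefore the term $k=i$ equals $\frac14\sum_a[[J,X_a],X_a]^{(i)}$. By \eqref{fierz} this is $-\lambda J^{(i)}$. Subtracting it proves \eqref{theta}.

The left side of \eqref{cas} equals $-q_i+Q$, where
\[
Q=\sum_a(JX_aJ)^{(i)}X_a^{(i)}+J^{(i)}J^{(i)} .
\]
For a harmonic polynomial $f$, the operator $Y^{(i)}X^{(i)}$ gives
\[
D^2f(x)(Yx,Xx)+\langle XYx,\nabla f(x)\rangle .
\]
By \eqref{fierz},
\[
\sum_a(JX_aJx)(X_ax)^{\mathsf T}=-(Jx)(Jx)^{\mathsf T},\qquad\sum_aX_aJX_aJ=I=-J^2 .
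\]
Hence the second-order and the first-order terms of $Q$ both cancel.
\end{proof}

Let $\epsilon_v\in\mathcal H_i$ represent evaluation at $v$, and put
\[
\phi_0:=\int\epsilon_v\otimes\epsilon_v\otimes\epsilon_v\,dv .
\]
This vector is invariant, and we regard it as a constant function on $\mathcal J$. Define equivariant functions, depending on $(t_1,t_2,t_3)$, by
\[
\psi_j:=R\,\phi_{j-1},\qquad\phi_j:=A_{j/s}\,\psi_j,\qquad j\ge1 .
\]
Write $v_j(t)=e^{tJ_j}\cdots e^{tJ_1}v_0$. The Markov property and the symmetry of $A_c$ show by induction that, for $1\le j\le s$,
\begin{equation}\label{cond}
\psi_j(J)=\E\big[\epsilon_{v_j(t_1)}\otimes\epsilon_{v_j(t_2)}\otimes\epsilon_{v_j(t_3)}\ \big|\ J_j=J\big].
\end{equation}

The next proposition says that these functions satisfy trigonometric Knizhnik--Zamolodchikov equations, and that each step of the chain shifts a parameter in the equations by $1/s$. The mechanism is the compatibility of those equations with dynamical difference operators, due to Tarasov and Varchenko \cite{TV} and to Etingof and Varchenko \cite{EV}. Here the difference operator is a Markov operator followed by a rotation.

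\begin{proposition}\label{kz}
For $i=1,2,3$,
\begin{align}
\tfrac1s\,\partial_i\phi_j&=\big(M_i-\Theta_i+(\lambda+\tfrac js)J^{(i)}\big)\phi_j,&&j\ge0,\label{kz1}\\
\tfrac1s\,\partial_i\psi_j&=\big(M_i+\Theta_i+(\lambda+\tfrac js)J^{(i)}\big)\psi_j,&&j\ge1.\label{kz2}
\end{align}
\end{proposition}

\begin{proof}
We have $M_i\phi_0=0$, and $\Theta_i\phi_0=\lambda J^{(i)}\phi_0$ by \eqref{theta}. This is \eqref{kz1} for $j=0$. Since $\partial_iR=J^{(i)}R$, identity \eqref{rot} turns \eqref{kz1} for $j-1$ into \eqref{kz2} for $j$.

Now take $X=X_a$ in \eqref{inter}, apply $X_a^{(i)}$ and sum over $a$. By \eqref{theta}, for equivariant $\psi$,
\[
A_c\big(\Theta_i+(\lambda+c)J^{(i)}\big)\psi=\big(-\Theta_i+(\lambda+c)J^{(i)}\big)A_c\psi .
\]
The operator $A_c$ commutes with $\partial_i$ and $M_i$. So $A_{j/s}$ turns \eqref{kz2} for $j$ into \eqref{kz1} for $j$.
\end{proof}

After $s$ steps the total shift is $1$. For this value, \eqref{cas} gives a closed system for the mean of $\psi_s$.

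\begin{theorem}\label{loop}
Let $f_i$ be spherical harmonics of degrees $m_i$ on $S^{n-1}$. Then the function
\[
F(t_1,t_2,t_3):=\E\prod_{i=1}^3f_i(v(t_i))
\]
belongs to $\mathcal S\big(s\lambda,(sm_1,sm_2,sm_3)\big)$, and $F(0)=\int f_1f_2f_3$.
\end{theorem}

\begin{proof}
Since $e^{tJ}=\cos t\,I+\sin t\,J$, the function $F$ is a trigonometric polynomial. Its value at $0$ is clear. Let $\chi$ be the orthogonal projection of $f_1\otimes f_2\otimes f_3$ onto the invariant vectors. For an operator-valued function $Y$ on $\mathcal J$ write
\[
\av{Y}:=\int\langle\chi,\,Y(J)\psi_s(J)\rangle\,dJ .
\]
The mean of $\psi_s$ is invariant, so $F=\av{1}$ by \eqref{cond}. Put $u_i=\av{J^{(i)}}$ and $\vartheta_{ik}=\av{\Theta_{ik}}=-\vartheta_{ki}$. The invariance of $\chi$ gives
\[
u_1+u_2+u_3=0,\qquad\av{M_i}=0,\qquad\av{J^{(i)}M_i}=2\sum_{k\ne i}\cot t_{ik}\,\vartheta_{ik}.
\]
By \eqref{theta} and Lemma \ref{parts}, $\av{\Theta_i}=-\lambda u_i$. Equation \eqref{kz2} with $j=s$ now yields $\partial_iF=su_i$. Thus $F$ depends only on the differences, and
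\begin{equation}\label{first}
2\gamma\,\partial_iF=-2s^2\sum_{k\ne i}\vartheta_{ik}.
\end{equation}

Next, \eqref{theta}, Lemma \ref{parts} and \eqref{cas} give
\begin{align*}
\int J^{(i)}\big(\Theta_i+(\lambda+1)J^{(i)}\big)\psi_s\,dJ
&=\sum_{a,b}X_b^{(i)}X_a^{(i)}\int\ell_b\big(-Z_a+(2\lambda+1)\ell_a\big)\psi_s\,dJ\\
&=\sum_{a,b}X_b^{(i)}X_a^{(i)}\int(Z_a\ell_b+\ell_a\ell_b)\,\psi_s\,dJ\\
&=-q_i\int\psi_s\,dJ .
\end{align*}
Use \eqref{kz2} again, this time to differentiate $u_i$. We obtain
\begin{equation}\label{second}
\partial_i^2F+s^2q_iF=2s^2\sum_{k\neq i}\cot t_{ik}\,\vartheta_{ik}.
\end{equation}
Here $s^2q_i=L_i(L_i+2\gamma)$ with $L_i=sm_i$. For $\{i,j,k\}=\{1,2,3\}$, equations \eqref{first} and \eqref{second} combine to
\[
D_{ik}F=2s^2\sin^2t_{ik}\,(\cot t_{ij}-\cot t_{ik})\,\vartheta_{ij}
=2s^2\sin t_{ik}\,\sin t_{jk}\,\frac{\vartheta_{ij}}{\sin t_{ij}} .
\]
The last expression is symmetric in $i$ and $j$, so $D_{ik}F=D_{jk}F$. By continuity this also holds where some $\sin t_{ik}$ vanishes.
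\end{proof}

\section{Real parameter values}

Theorem \ref{loop} involves only three points of the curve. We now describe their Gram matrix in terms that make sense for real $\lambda$. Continuation in the dimension is also the method of \cite{R3}.

For $b\in\R^3$ let $[b]$ be the skew-symmetric matrix of the map $y\mapsto b\times y$. For real $\lambda\ge\frac32$ and $c>0$, let $\alpha\in[-1,1]$ and $\eta\in\R^3$ be independent random variables with the following distributions. The density of $\alpha$ is proportional to
\[
(1-\alpha)^{\lambda-1}(1+\alpha)^{\lambda+c-1}.
\]
The vector $\eta$ is rotation invariant, and $|\eta|^2$ has the beta distribution with parameters $(\frac32,\lambda-\frac32)$; when $\lambda=\frac32$ this means $|\eta|=1$. For $|b|\le1$ put
\begin{equation}\label{ball}
b':=\alpha b+\sqrt{1-\alpha^2}\,(I-bb^{\mathsf T})^{1/2}\eta .
\end{equation}
The $3\times4$ matrix $\big(b,\,(I-bb^{\mathsf T})^{1/2}\big)$ has orthonormal rows, so $|b'|\le1$.

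\begin{lemma}\label{corner}
Let $\lambda\ge2$ be an integer. Suppose that $J\in\mathcal J$ has upper left $3\times3$ block $[b]$, and that $J'$ is obtained from $J$ by $A_c$. Then the corresponding block of $J'$ is distributed as $[b']$.
\end{lemma}

\begin{proof}
Let $X\in\mathfrak{so}(n)$ have upper left block $[x]$ and zeros elsewhere. Since $[b][x][b]=-\langle b,x\rangle[b]$, on functions of $b$ we have
\[
\ell_X=\langle x,b\rangle,\qquad Z_X=\big\langle x-\langle x,b\rangle b,\ \nabla_b\big\rangle .
\]
Regard $b$ as the first three coordinates of a point $\mathbf b\in S^{2\lambda}$. Then $Z_X$ is the gradient field of $\langle x,\mathbf b\rangle$ on this sphere, and its divergence there is $-2\lambda\langle x,\mathbf b\rangle$. Formula \eqref{ball} gives the first three coordinates of a point $\mathbf b'\in S^{2\lambda}$ with density proportional to $(1+\langle\mathbf b,\mathbf b'\rangle)^c$. Moreover
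\[
(Z_X+c\,\ell_X)(1+\langle\mathbf b,\mathbf b'\rangle)^c=c\,\langle x,\mathbf b+\mathbf b'\rangle\,(1+\langle\mathbf b,\mathbf b'\rangle)^{c-1},
\]
which is symmetric in the two points. As in Proposition \ref{ks}, it follows that the transition operator of \eqref{ball} satisfies \eqref{inter} for these $X$.

Both transition operators fix the constants. If $P(b)$ is homogeneous of degree $d$, then
\[
\big(-Z_X+(2\lambda+c)\ell_X\big)P=(d+2\lambda+c)\langle x,b\rangle P+\text{terms of lower degree}.
\]
By induction on the degree, the two operators agree on all polynomials in $b$.
\end{proof}

A complex structure $J$ defines a Hermitian product $(x,y)_J=\langle x,y\rangle+\ii\langle x,Jy\rangle$, which satisfies $(Jx,y)_J=\ii(x,y)_J$. Take three vectors and a real three-dimensional subspace that contains them. In an orthonormal basis of the subspace, let $W$ be the matrix whose columns are the vectors, and let $[b]$ be the compression of $J$. The Hermitian Gram matrix of the vectors is
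\begin{equation}\label{gram}
H=W^{\mathsf T}(I+\ii[b])W=C+\ii[y],\qquad C=W^{\mathsf T}W,\quad y=\adj(W)\,b,
\end{equation}
where $\adj$ is the adjugate and $|b|\le1$. Every positive semidefinite Hermitian $3\times3$ matrix has this form.

Replacing $b$ by $b'$ keeps $H$ positive semidefinite and leaves $C$ unchanged. Also
\[
\adj(W)(I-bb^{\mathsf T})\adj(W)^{\mathsf T}=\adj C-yy^{\mathsf T},
\]
and $\eta$ is rotation invariant. So the new value of $y$ is distributed as
\begin{equation}\label{step}
y'=\alpha y+\sqrt{1-\alpha^2}\,(\adj C-yy^{\mathsf T})^{1/2}\eta ,
\end{equation}
whose distribution depends only on $H$.

\begin{definition}\label{model}
Assume \eqref{H} with $\lambda\ge\frac32$. For $(t_1,t_2,t_3)\in\R^3$ define a random vector $(\xi_1,\xi_2,\xi_3)$ as follows, with all random choices independent.

Start from the $3\times3$ matrix $H$ whose entries are all $1$. For $j=1,\dots,s$, multiply each entry $H_{ik}$ by $e^{\ii t_{ik}}$ and then, if $j<s$, apply \eqref{step} with $c=j/s$. Let $C$ be the real part of the final matrix.

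In case (I) put $\xi_i=(C^{1/2}\zeta)_i$. Here $\zeta\in\R^3$ is rotation invariant, and $|\zeta|^2$ has the beta distribution with parameters $(\frac32,\lambda-\frac12)$.

In case (II) put $\xi_i=(C^{1/2}\,\Xi\,C^{1/2})_{ii}$. Here $\Xi$ is a real symmetric $3\times3$ matrix with $0\le\Xi\le I$ and with density proportional to
\[
(\det\Xi)^{\kappa_1-3/2}\det(I-\Xi)^{\kappa_0-3/2}.
\]
If a parameter equals $\frac12$, take the weak limit of these distributions.
\end{definition}

The moments of $\Xi$ are given by \cite[Theorem 7.2.10]{M}. For symmetric $Y$,
\begin{equation}\label{zonal}
\E(\tr Y\Xi)^k=\sum_{|\pi|=k}\frac{(\kappa_1+\frac12)_\pi}{(\lambda+1)_\pi}\,\mathcal C_\pi(Y).
\end{equation}
The sum is over partitions with at most three parts, $\mathcal C_\pi$ is the zonal polynomial, and $(a)_\pi=\prod_i(a-\frac{i-1}2)_{\pi_i}$. In particular the weak limit in the definition exists. Since $C$ has unit diagonal, each $\xi_i$ lies in the support of $\mu$.

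Call the parameters \emph{integral} if $2\kappa_0$, $2\kappa_1$ and $\lambda\geq1$ are integers. For such parameters define a function $\xi$ on $S^{n-1}$. In case (I) it is the first coordinate. In case (II) it is the sum of the squares of the first $2\kappa_1+1$ coordinates. This function has distribution $\mu$, and $p_l\circ\xi$ is a spherical harmonic of degree $d_l$.

The parameters in \eqref{H} with $\lambda=1$ are integral. For them we complete Definition \ref{model} by setting $\xi_i=\xi(v(t_i))$.

\begin{proposition}\label{real}
Assume \eqref{H}. Let $L_i=sd_{l_i}$ and $F(t_1,t_2,t_3)=\E\prod_ip_{l_i}(\xi_i)$. Then, with the notation \eqref{tri},
\begin{equation}\label{key}
\int B_{L_3}(r_3)\,F(0,t,t_3)\,d\sigma(t)=B_{L_1}(r_1)\,B_{L_2}(r_2)\int p_{l_1}p_{l_2}p_{l_3}\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
First let the parameters be integral, and use $\xi(v(t_i))$ in place of $\xi_i$. By Theorem \ref{loop}, $F\in\mathcal S(\gamma,L)$ and $F(0)=\int p_{l_1}p_{l_2}p_{l_3}d\mu$. If $F(0)=0$, then $F=0$ by Proposition \ref{uniq}. Otherwise $(d_{l_1},d_{l_2},d_{l_3})$ is admissible, hence so is $L$, and Proposition \ref{bes} applies. Either way \eqref{key} holds. This settles $\lambda=1$. Note also that
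\begin{equation}\label{form}
F\text{ is a homogeneous polynomial of degree }L_3\text{ in }(\cos t_3,\sin t_3).
\end{equation}

Next let $\kappa_0\ge2$ be an integer in case (I), or let $\kappa_0,\kappa_1\ge1$ be integers in case (II). We claim that Definition \ref{model} gives the distribution of $(\xi(v(t_i)))_{i=1}^3$. Applying $e^{t_iJ_j}$ to the $i$-th vector multiplies the $(i,k)$ entry of the $J_j$-Hermitian Gram matrix by $e^{\ii t_{ik}}$. By Lemma \ref{corner}, \eqref{gram} and the equivariance of $A_c$, the passage from $J_j$ to $J_{j+1}$ changes that matrix by \eqref{step}. So $C$ is distributed as the Gram matrix of $v(t_1),v(t_2),v(t_3)$.

The distribution of this triple is $SO(n)$-invariant. The vector $\zeta$ is distributed as three coordinates of a uniform point of $S^{n-1}$. The matrix $\Xi$ is distributed as the $3\times3$ corner of a uniformly distributed orthogonal projection of rank $2\kappa_1+1$. This proves the claim. Hence \eqref{key} and \eqref{form} hold on a Zariski dense set of parameters.

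Finally consider real parameters. The mixed moments of the $\xi_i$, given $C$, are polynomials in $C$ whose coefficients are rational in the parameters. In case (I) this follows from the rotation invariance of $\zeta$. In case (II) it follows from \eqref{zonal} with $Y=C^{1/2}UC^{1/2}$ and $U$ diagonal, because $Y$ has the same eigenvalues as $CU$. Likewise, the expectation of a polynomial in $(C,y')$ under \eqref{step} is a polynomial in $(C,y)$ whose coefficients are rational in $\lambda$.

Thus $F$ is a trigonometric polynomial whose coefficients are fixed rational functions of the parameters, with no poles in the range considered. By density, \eqref{form} holds throughout this range. It follows that $B_{L_3}(r_3)F(0,t,t_3)$ is an entire function of the real and imaginary parts of $r_1+r_2e^{\ii t}$. The integrals $\int e^{\ii kt}d\sigma(t)$ are rational in $\gamma$. So both sides of \eqref{key} are power series in $r_1,r_2$ with coefficients rational in the parameters. These coefficients agree on a Zariski dense set, and therefore throughout the range.
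\end{proof}

\section{The product formula}

\begin{theorem}\label{main}
Let $G$ be a dihedral group of any order, with parameters satisfying \eqref{H}. For all $z_1,z_2\in\R^2$ there is a unique compactly supported $G$-invariant probability measure $\nu_{z_1,z_2}$ such that
\[
K^G(z_1,w)\,K^G(z_2,w)=\int K^G(z,w)\,d\nu_{z_1,z_2}(z)
\]
for all $w$ in the complexification of $\R^2$. Its support lies in the annulus
\[
\big||z_1|-|z_2|\big|\le|z|\le|z_1|+|z_2| .
\]
\end{theorem}

\begin{proof}
Uniqueness follows from the injectivity of the Dunkl transform on finite measures \cite[Section 2.1]{R2}. Both sides are entire in $w$, so we may take $w\in\R^2\setminus\{0\}$. The case where $z_1$ or $z_2$ is $0$ is trivial.

Fix $r_1,r_2>0$. Choose $t$ with distribution $\sigma$, and define $r_3,t_3$ by \eqref{tri}. Then choose $(\xi_1,\xi_2,\xi_3)$ as in Section 5, for the triple $(0,t,t_3)$. Let $z_i$ be a uniformly chosen point of the $G$-orbit with coordinates $(r_i,\xi_i)$.

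Scaling $r_1,r_2$ by $\rho>0$ scales $r_3$ by $\rho$ and leaves $t_3$ unchanged. So \eqref{key} becomes
\begin{equation}\label{key2}
\E\Big[B_{L_3}(\rho r_3)\prod_{i=1}^3p_{l_i}(\xi_i)\Big]=B_{L_1}(\rho r_1)\,B_{L_2}(\rho r_2)\int p_{l_1}p_{l_2}p_{l_3}\,d\mu .
\end{equation}
Taking $l_3=0$ and letting $\rho\to0$ shows that $(\xi_1,\xi_2)$ has distribution $\mu\times\mu$.

Now put $\rho=|w|$, multiply \eqref{key2} by $p_{l_3}(\xi(w))/\|p_{l_3}\|_\mu^2$, and sum over $l_3$. By \eqref{exp},
\begin{align*}
\E\big[K^G(z_3,w)\,p_{l_1}(\xi_1)p_{l_2}(\xi_2)\big]
&=\prod_{i=1}^2B_{L_i}(r_i|w|)\,p_{l_i}(\xi(w))\\
&=\E\big[K^G(z_1,w)K^G(z_2,w)\,p_{l_1}(\xi_1)p_{l_2}(\xi_2)\big].
\end{align*}
The products $p_{l_1}\otimes p_{l_2}$ are complete in $L^2(\mu\times\mu)$. Therefore
\[
\E\big[K^G(z_3,w)\mid\xi_1,\xi_2\big]=K^G(z_1,w)\,K^G(z_2,w)\qquad\text{almost surely}.
\]
Outside a single null set this holds for a countable dense set of $w$, and hence for all $w$ by continuity.

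So for almost all $(\xi_1,\xi_2)$, the conditional distribution of $z_3$ is the required measure. These pairs are dense in $(\operatorname{supp}\mu)^2$. The $G$-invariant probability measures on the closed annulus form a weakly compact set, and $K^G$ is continuous. Passing to weak limits gives the measure for the remaining pairs.
\end{proof}

\begin{corollary}
Assume \eqref{H}. The rule $\delta_{Gz_1}*\delta_{Gz_2}=\nu_{z_1,z_2}$ extends to a commutative and associative convolution of finite measures on $\R^2/G$, which preserves probability measures. For each $y\in\R^2$ and $1\le p\le\infty$, the averaged translation $|G|^{-1}\sum_g\tau_{gy}$ extends to a positive contraction on the $G$-invariant functions in $L^p(\R^2,h\,dx)$.
\end{corollary}

\begin{proof}
Uniqueness and compactness show that $\nu_{z_1,z_2}$ is weakly continuous in $(z_1,z_2)$, so the convolution is well defined. The Dunkl transform is injective and converts it into the pointwise product. This proves the first statement.

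For a Schwartz function $f$, the Dunkl transform of $\tau_yf$ is that of $f$ multiplied by $K(y,\ii\,\cdot)$ \cite[Section 2.1]{R2}. If $f$ is invariant, the inversion formula and Theorem \ref{main} give
\[
\frac1{|G|}\sum_{g\in G}\tau_{gy}f(x)=\int f\,d\nu_{y,x}.
\]
The right side defines a Markov operator. Evaluating the transforms at $0$ shows that this operator preserves the measure $h\,dx$. By Jensen's inequality it is a contraction on every $L^p$.
\end{proof}

The lower bounds in \eqref{H} were needed only so that $\eta$, $\zeta$ and $\Xi$ have probability distributions. Their distributions do not involve $s$, which is why the range is the same for groups of every order. For smaller parameters the continued distributions of $\eta$ or $\Xi$ are in general no longer positive, and a different argument would be required.

\end{document}
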